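# Finiteness of trianalytic subvarieties in a deformation class of hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the hyperkähler metrics with exceptional trianalytic subvarieties form a locally finite union of totally geodesic submanifolds of the Teichmüller space, and that up to monodromy only finitely many of these have positive dimension. In every deformation class, the non-rigid trianalytic subvarieties with simply connected normalization form finitely many families.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Subvarieties and their deformations. 4. Subvarieties in an analytic family of metrics. 5. Finiteness in a deformation class.

## 1 Introduction

A *hyperkähler structure* is a Riemannian metric together with parallel orthogonal complex structures $I,J,K$ which multiply like quaternions. The complex structures $aI+bJ+cK$ with $a^2+b^2+c^2=1$ are called *induced*. Throughout, $M$ is an *irreducible holomorphically symplectic* (IHS) manifold: it is compact, hyperkähler and simply connected, with $h^{2,0}=1$. Its subvarieties are assumed irreducible, of positive dimension, and different from $M$.

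**Definition 1.1:** A subvariety $Z$ is *trianalytic* if it is complex analytic for all induced complex structures. It is *absolutely trianalytic* if it stays trianalytic for every hyperkähler structure containing $I$.

The normalization $\tilde Z$ of a trianalytic subvariety is again a compact hyperkähler manifold. We call $Z$ a *torus* if $\tilde Z$ has a finite unramified cover which is a torus.

All subvarieties of a very general deformation of $M$ are absolutely trianalytic, and earlier work concentrated on this case. Verbitsky [V3] proved that Hilbert schemes of $K3$ surfaces have no such subvarieties. Kaledin and Verbitsky [KV] found some in generalized Kummer varieties. Absolutely trianalytic tori were excluded by Soldatenkov and Verbitsky [SV] for the O'Grady examples, and by Kurnosov [Ku] for generalized Kummer varieties.

Special metrics carry further subvarieties. For instance, the fixed locus of a finite symplectic group is trianalytic for every invariant metric, and on a fourfold of $K3^{[2]}$ type it can be an abelian surface [Mo]. Hodge theory only confines the special metrics to a dense countable union of submanifolds. We show, for an arbitrary deformation type, that there are far fewer of them.

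**Definition 1.2:** A trianalytic subvariety $Z$ is *isolated* if every multiple $mZ$ is an isolated point of the Barlet space of cycles. It is *basic* if it is isolated or $\pi_1(\tilde Z)$ is finite.

Every trianalytic subvariety is, locally, a Riemannian factor of an isolated one (Proposition 3.2). In particular, maximal trianalytic subvarieties are basic.

Let $L=H^2(M,\mathbb Z)$ and $V=L\otimes\mathbb R$, with the Beauville–Bogomolov form $q$ of signature $(3,b_2-3)$. The Kähler classes of a hyperkähler metric span a positive 3-space $W\subset V$, its *period*. This identifies the Teichmüller space $\mathcal T$ of hyperkähler metrics of volume one with a dense open subset of the Grassmannian of positive 3-spaces. For a subspace $T\subset V$ put
$$\mathcal T(T)=\{W\in\mathcal T: W\subset T\}.$$
When non-empty, this is a totally geodesic submanifold of codimension $3\operatorname{codim}T$. Each trianalytic $Z$ deforms exactly along one such submanifold $\mathcal T(T_Z)$ (Subsection 3.2).

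**Definition 1.3:** $Z$ is *rigid* if $\mathcal T(T_Z)$ is a single point $W$. Then $W$ is defined over a totally real number field $E$ (Lemma 5.1). We say that $Z$ is *split at a prime $p$* if $q|_W$ is isotropic over some completion of $E$ above $p$. A given rigid $Z$ is split at all but finitely many primes.

Section 2 collects known results, and Section 3 describes how trianalytic subvarieties deform. In Sections 4 and 5 we prove the following theorem and its corollaries.

**Theorem 1.4:** *Let $M$ be an IHS manifold, and let $Z$ range over the basic trianalytic subvarieties of all metrics in $\mathcal T$.*

1. *The submanifolds $\mathcal T(T_Z)$ form a locally finite family in $\mathcal T$.*
2. *For non-rigid $Z$ they form finitely many orbits of the monodromy group.*
3. *Let $b_2\ge5$ and fix a prime $p$. For rigid $Z$ split at $p$ they also form finitely many orbits.*
4. *The subvarieties in (2) and (3) with finite $\pi_1(\tilde Z)$ have bounded volume, and form finitely many families up to deformation of the pair $(M,Z)$.*

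Thus the theorems of [V3], [SV] and [Ku] hold on an open set of metrics.

**Corollary 1.5:** *Outside a closed, locally finite union of submanifolds of $\mathcal T$ of codimension at least three, every trianalytic subvariety lies in an absolutely trianalytic one. If $M$ is of a known deformation type, then for these metrics all trianalytic subvarieties are absolutely trianalytic, and none is a torus.*

They also extend to Noether–Lefschetz loci without short vectors.

**Corollary 1.6:** *There is a constant $N$, depending only on the deformation class of $M$, with the following property. Let $\Lambda\subset L$ be a primitive negative definite sublattice of rank at most $b_2-4$, with $q<-N$ on $\Lambda\setminus0$. Let $X$ be a very general deformation of $M$ with Picard lattice $\Lambda$. Then every subvariety of $X$ lies in an absolutely trianalytic one. In particular, $X$ has no subvarieties if it is of $K3^{[n]}$ type, and no tori if it is of any known type.*

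The theorem is analogous to the finiteness theorem of Eskin, Filip and Wright [EFW] for orbit closures of translation surfaces. Its local part uses real analytic Zariski closures of totally geodesic submanifolds, an idea used in negative curvature by Filip, Fisher and Lowe [FFL]. Its global part uses unipotent flows, which Verbitsky and Amerik–Verbitsky brought into this subject (see [AV3]).

A rigid subvariety cannot be moved by deformation, so we move it by alternating twistor rotation with Galois conjugation. The complex multiplication of twistor fibres which makes this possible was studied for $K3$ surfaces by Huybrechts [H2]. The use of an auxiliary split prime follows [EV] and [GO]. We have not been able to remove the splitting condition (Remark 5.4).

## 2 Preliminaries

We identify $\mathfrak{so}(V)$ with $\Lambda^2V$.

**Theorem 2.1:** ([LL], [V5]) *The Lie algebra $\mathfrak{so}(L_{\mathbb Q})$ acts by derivations on $H^*(M,\mathbb Q)$. The action is determined by the graded ring structure, compatibly with extension of scalars. For a metric with period $W$, the subalgebra $\mathfrak{so}(W)$ acts as the Lie algebra of unit quaternions.*

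By $\mathcal T$ we mean one connected component of the space of hyperkähler manifolds of volume one with a marking of $H^2$ by $L$. It comes with a set of negative vectors of $L$, the primitive *MBM classes*.

**Theorem 2.2:** ([AV1], [AV2], [AV3]) *The period map identifies $\mathcal T$ with the open set of positive 3-spaces orthogonal to no MBM class. If no MBM class has type $(1,1)$, the Kähler cone is the positive cone. If $b_2\ge5$, then $q$ is bounded on primitive MBM classes.*

**Theorem 2.3:** ([H1], [V6], [Ma]) *Fix the dimension, the Fujiki constant, and a lattice $L$ of rank at least five. Marked IHS manifolds with these invariants form finitely many connected components. The monodromy group of each has finite index in $O(L)$.*

**Remark 2.4:** Each point of $\mathcal T$ has a neighbourhood $B$ over which the hyperkähler structures form a family which is real analytic on $M\times B$. Indeed, the local moduli space of Ricci-flat metrics is a real analytic manifold of metrics $g_b$ in a Sobolev space [Bes, Chapter 12]. So $g_b$ extends holomorphically in $b$. The equations $\operatorname{Ric}(g_b)=0$ and $\delta_{g_0}g_b=0$, with the Cauchy–Riemann equations in $b$, form an overdetermined elliptic system with analytic coefficients. Morrey's theorem gives analyticity of $g_b$, and $I_b,J_b,K_b$ are obtained by parallel transport.

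If $\Lambda$ is a lattice and $h\in GL(\Lambda\otimes\mathbb Q_p)$, we write $h\Lambda$ for the lattice in $\Lambda\otimes\mathbb Q$ whose completion at $p$ is $h(\Lambda\otimes\mathbb Z_p)$ and whose other completions are those of $\Lambda$.

**Theorem 2.5:** (non-divergence; [KM], [KT]) *Let $\Bbbk=\mathbb R$ or $\mathbb Q_p$, and $r\ge1$. There is $c=c(\Bbbk,r)>0$ with the following property. Let $\Lambda$ be a Euclidean lattice of rank at most $r$, and $u(t)$ a one-parameter unipotent subgroup of $SL(\Lambda\otimes\Bbbk)$. Suppose that each primitive sublattice with $u$-invariant span has covolume at least $1$. Then for some $t\in\Bbbk$, all non-zero vectors of $u(t)\Lambda$ have length at least $c$.*

To obtain this form, apply the measure estimates of [KM], [KT] to a large ball in $\Bbbk$. Their hypothesis holds because only finitely many primitive sublattices have covolume less than $1$, and the Plücker vector of each of these moves along a non-constant polynomial.

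**Theorem 2.6:** (complex multiplication; [A], [Bi], and [R] for $K3$ surfaces) *Let $X$ be a projective IHS manifold with $b_2\ge5$. Suppose that its transcendental Hodge structure is one-dimensional over a CM field $F$ acting by Hodge endomorphisms. Let $s$ be a finite idele of $F$ with $s\bar s=1$, acting trivially on the Néron–Severi group. Then there are $\sigma\in\operatorname{Aut}(\mathbb C)$ and a Hodge isometry*
$$\eta:H^2(X,\mathbb Q(1))\to H^2(X^\sigma,\mathbb Q(1))$$
*such that the isomorphism induced by $\sigma$ on $H^2_{\text{ét}}(\,\cdot\,,\mathbb A_f(1))$ equals $\eta\circ s$.*

This is the reciprocity law for the motive of $H^2(X)$, which is abelian by [A]. The reflex norm is $x\mapsto x/\bar x$, and it takes every value $s$ by Hilbert's Theorem 90.

Finally, a sub-Riemannian manifold is *equiregular* if each step of the flag of iterated brackets of its distribution has constant rank.

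**Theorem 2.7:** ([CL]) *The isometries of a connected equiregular sub-Riemannian manifold are smooth and form a Lie group. Every compact subgroup, in particular the stabilizer of a point, preserves a Riemannian metric.*

## 3 Subvarieties and their deformations

### 3.1 Isolated subvarieties

**Theorem 3.1:** ([V1], [V2], [V4]) *An effective cycle in $(M,I)$ has trianalytic components if and only if its class is annihilated by $\mathfrak{so}(W)$. For all but countably many induced complex structures, every subvariety is trianalytic. The normalization of a trianalytic subvariety is smooth, and $\tilde Z\to M$ is a totally geodesic hyperkähler immersion.*

In particular, cycles close to $mZ$ are trianalytic, so Definition 1.2 does not depend on the induced complex structure.

The normal bundle $\mathcal N$ of $\tilde Z$ is a parallel summand of the pullback of $TM$. Its curvature has type $(1,1)$ for $I,J,K$, so its mean curvature vanishes. By Bochner's formula, *every holomorphic section of $\mathcal N$ is parallel*. The same holds on finite covers, and after twisting by a flat unitary line bundle.

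The next proposition is essentially contained in [V2].

**Proposition 3.2:** *Every trianalytic subvariety $Z$ lies in an isolated one $Z'$ such that the universal cover of $\tilde Z$ is a Riemannian factor of that of $\tilde Z'$. If $\pi_1(\tilde Z)$ is infinite, so is $\pi_1(\tilde Z')$.*

**Proof:** Choose $I$ so that all subvarieties are trianalytic. If $Z$ is not isolated, there are distinct subvarieties $Z_j$ converging as cycles to a multiple of $Z$. After passing to a subsequence, their Zariski closure $S$ in the Barlet space is compact and irreducible. The members of $S$ sweep out an irreducible trianalytic set $Z'\supsetneq Z$. Let $Y$ be its normalization.

Let $\mathcal Z$ be the normalized universal family over $S$, with its map $e:\mathcal Z\to Y$. At a general point $t\in S$, the space $T_tS$ injects into the space of holomorphic sections of the normal bundle of $\mathcal Z_t$ in $Y$, and generates this bundle generically. These sections are parallel, so $e$ is a local isomorphism along $\mathcal Z_t$.

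We get a local foliation of $Y$ by totally geodesic leaves, whose basic normal fields $s$ are parallel along the leaves. For a field $v$ tangent to the leaves, $\nabla_sv=\nabla_vs+[s,v]=[s,v]$ is again tangent to the leaves. So the foliation is parallel. Since the metric is analytic, the tangent spaces of general members are invariant under the restricted holonomy of $Y$.

Tangent spaces of totally geodesic submanifolds converge when the submanifolds do. Hence the same invariance holds for a lift of $Z$ to $Y$, and the de Rham theorem gives the splitting. In particular $Z'\ne M$. If $Z'$ is not isolated, we repeat the construction. The last claim follows because a compact Ricci-flat manifold has infinite fundamental group exactly when its universal cover has a flat factor. $\blacksquare$

### 3.2 The locus of a subvariety

Let $Z$ be trianalytic for the metric with period $W$. Let $\mathfrak g_Z\subset\mathfrak{so}(V)$ be the annihilator of $[Z]$. It is defined over $\mathbb Q$. Define $T_Z$ as the span of all positive 3-spaces $W'$ with $\mathfrak{so}(W')\subset\mathfrak g_Z$.

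**Lemma 3.3:** *We have $\mathfrak g_Z=\mathfrak{so}(T_Z)\oplus(\mathfrak g_Z\cap\mathfrak{so}(T_Z^\perp))$.*

**Proof:** Take a maximal subspace $T\supset W$ with $\Lambda^2T\subset\mathfrak g_Z$. It is non-degenerate, since $W^\perp$ is definite. The $\mathfrak{so}(T)$-module $\mathfrak g_Z/\Lambda^2T$ lies in $(T\otimes T^\perp)\oplus\Lambda^2T^\perp$. Hence it is the sum of some $T\otimes U$ and a subspace of $\Lambda^2T^\perp$. Taking brackets gives $\Lambda^2(T+U)\subset\mathfrak g_Z$, so $U=0$.

If $\mathfrak{so}(W')\subset\mathfrak g_Z$, then $\mathfrak{so}(W')$ preserves $T$. A positive space cannot be orthogonal to $T$, so $W'\subset T$. Thus $T=T_Z$. $\blacksquare$

So $Z$ is absolutely trianalytic if and only if $T_Z=V$, and its class is not trianalytic outside $\mathcal T(T_Z)$.

**Proposition 3.4:** *The subvariety $Z$ deforms to a trianalytic subvariety for every metric in $\mathcal T(T_Z)$. The deformation preserves $T_Z$, the volume, the diffeomorphism type of $\tilde Z$, and the property of being isolated.*

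**Proof:** Let $W'\subset T_Z$ be close to $W$ and share a plane with it. This plane is the period of a complex structure $I$ induced by the first metric, and the second metric is Kähler for the same $I$. By Theorem 3.1 and Lemma 3.3, the same subvariety $Z\subset(M,I)$ is trianalytic for both. Its volume does not change, because $\int_Z\omega^{\dim Z}$ depends only on $q(\omega)$ for positive $\omega\in T_Z$.

Changing one basis vector at a time, we reach any nearby $W'\subset T_Z$ in three such steps. No MBM class is orthogonal to $T_Z$. So the open set $\mathcal T(T_Z)$ is obtained from the Grassmannian of positive 3-spaces in $T_Z$ by removing countably many submanifolds of codimension three. It is therefore dense and connected. $\blacksquare$

### 3.3 Tori in the known examples

**Theorem 3.5:** ([V3], [SV], [Ku]) *Manifolds of $K3^{[n]}$, generalized Kummer and O'Grady types have no absolutely trianalytic tori.*

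Our tori include unramified quotients, which the statement in [Ku] does not mention. We therefore give a proof for Kummer type.

**Proof:** By Proposition 3.4 we may take $M=K_n(S)$, with $n\ge2$ and $S$ a very general two-dimensional torus. Let $A\to M$ be an immersed torus of dimension $2k$ with absolutely trianalytic image. Then $\int_A\alpha^{2k}=c\,q(\alpha)^k$ with $c>0$, and $H^2(M,\mathbb R)$ injects into $H^2(A,\mathbb R)$ [SV].

Taking for $\alpha$ the pullback of a Kähler class of $\operatorname{Sym}^{n+1}S$ shows that $A\to\operatorname{Sym}^{n+1}S$ is generically finite onto its image. All subvarieties of $S^{n+1}$ have algebraic dimension zero. So $A$ has algebraic dimension zero and contains no divisors.

Let $\Xi\subset A\times S$ be the universal subscheme. By purity, the normalized components of its support are unramified over $A$. After an isogeny they are graphs of distinct maps $\varphi_j:A\to S$. Outside codimension two, $\Xi_a$ is the disjoint union of subschemes $\varphi_j(a)+\xi_j(a)$, with $\xi_j(a)$ in a punctual Hilbert scheme. That scheme is projective, so $\xi_j$ is meromorphic, hence constant.

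The determinant of the direct image of $\mathcal O_\Xi$ is therefore trivial. But its class is the pullback of $-\frac12$ times the exceptional divisor, which contradicts injectivity. $\blacksquare$

## 4 Subvarieties in an analytic family of metrics

Let $B\subset\mathcal T$ be a small ball whose closure lies in the base of a family as in Remark 2.4. Let $Z_i$ be a sequence of trianalytic subvarieties of quaternionic dimension $k$, for metrics $W_i\in B$. We pass to subsequences freely.

### 4.1 The Zariski closure

Let $G\to M\times\overline B$ be the bundle of quaternionic subspaces $Q\subset T_xM$ of quaternionic dimension $k$. Using the Levi-Civita connection, write a vector tangent to a fibre of $G\to\overline B$ as
$$(s,\phi)\in T_xM\oplus\operatorname{Hom}_{\mathbb H}(Q,Q^\perp).$$
The vectors with $s\in Q$ and $\phi=0$ form an analytic distribution $\mathcal D$. The Gauss map sends $\tilde Z_i$ onto a compact integral manifold $C_i$ of $\mathcal D$.

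Let $\mathcal A$ be the ring of germs of real analytic functions along the compact set $G$. It is Noetherian [Fr]. The ring of analytic germs at a point is faithfully flat over the corresponding localization of $\mathcal A$, since the two have the same completion.

Choose the subsequence so that the ideal $\mathfrak p\subset\mathcal A$ of functions vanishing on all $C_i$ is as large as possible. Then a function vanishing on infinitely many $C_i$ lies in $\mathfrak p$, and consequently $\mathfrak p$ is prime. Let $\mathcal Y$ be its zero set over $B$.

**Lemma 4.1:** *All but finitely many $C_i$ lie in an open semianalytic subset $\mathcal Y^\circ\subset\mathcal Y$ with the following properties.*

1. *$\mathcal Y^\circ$ is a manifold, and $\mathcal Y^\circ\to B$ has constant rank.*
2. *$\mathcal D$ defines a foliation of $\mathcal Y^\circ$, and the $C_i$ are leaves.*
3. *An element of $\mathcal A$ vanishing on a non-empty open subset of $\mathcal Y^\circ$ lies in $\mathfrak p$.*

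**Proof:** Let $r$ be the rank, modulo $\mathfrak p$, of the Jacobian matrix of a set of generators of $\mathfrak p$. At a point of $\mathcal Y$ where this rank is attained, choose $f_1,\dots,f_r\in\mathfrak p$ with independent differentials. The vector fields annihilating the $f_j$, written by Cramer's rule, preserve $\mathfrak p$. So the restriction of any element of $\mathfrak p$ to $\{f_1=\dots=f_r=0\}$ vanishes to infinite order at this point. Thus $\mathfrak p$ locally generates the ideal of a submanifold.

Let $\mathcal Y^\circ$ consist of the points of this kind at which the projection to $B$ also has its generic rank. Then (1) holds, and (3) follows from faithful flatness. The complement of $\mathcal Y^\circ$ in $\mathcal Y$ is cut out by minors which are not all in $\mathfrak p$. It therefore contains only finitely many $C_i$.

Analytic vector fields in $\mathcal D$ preserve $\mathfrak p$ and annihilate functions on $B$. So their flows preserve $\mathcal Y^\circ$, and any $C_i$ meeting $\mathcal Y^\circ$ is contained in it. The Frobenius tensor of $\mathcal D$ vanishes on all $C_i$, hence on $\mathcal Y$. $\blacksquare$

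The bundle $\mathcal S=T(\mathcal Y^\circ/B)/\mathcal D$ has the flat Bott connection along the leaves. A flat section is an infinitesimal variation of a leaf, with the metric fixed. It has the form $(s,\nabla s)$, where $s$ is a normal vector field and $\nabla s$ is $\mathbb H$-linear. In particular, $s$ is holomorphic.

**Lemma 4.2:** *On every leaf of $\mathcal Y^\circ$, these normal fields satisfy $\nabla^2s=0$.*

**Proof:** We first show, on the leaf $C_i$, that
$$R(v,w)s=0\qquad\text{for all }v,w\in Q,\tag{4.1}$$
where $R$ is the curvature.

By the Bogomolov decomposition, a finite cover of $\tilde Z_i$ is $(\mathbb C^{a}/\Pi)\times Y$, with $Y$ compact and simply connected. On $\mathbb C^a\times Y$, the fields $s$ span a finite-dimensional $\Pi$-invariant complex space of holomorphic sections of $\mathcal N$. Let $\mathcal N_0\subset\mathcal N$ be spanned by the sections parallel on $\mathbb C^a\times Y$.

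Suppose that our space has non-zero projection to $\mathcal N_0^\perp$. Since $\Pi$ is abelian, the projection contains an eigenvector $s'$, with some character $\chi$. Write $\log|\chi|=\operatorname{Re}\ell$ for a complex linear function $\ell$ on $\mathbb C^a$. Then $e^{-\ell}s'$ transforms by a unitary character, so it is parallel by Bochner's formula. This contradicts the definition of $\mathcal N_0$. Thus each $s$ takes values in $\mathcal N_0$, which gives (4.1).

By Cramer's rule, $T(\mathcal Y^\circ/B)$ is generated by vector fields with coefficients in $\mathcal A$. So (4.1) amounts to the vanishing of certain elements of $\mathcal A$. It holds on the $C_i$, hence on all of $\mathcal Y^\circ$.

Consequently $\beta(v,w)=\nabla^2_{v,w}s$ is symmetric. It is $\mathbb H$-linear in $w$, hence also in $v$. Then $IJ\beta(v,w)=\beta(Iv,Jw)=JI\beta(v,w)$, so $\beta=0$. $\blacksquare$

Let $\mathcal K\subset T(\mathcal Y^\circ/B)$ consist of the vectors with $\phi=0$. By Lemma 4.2, the elements of $\mathcal K/\mathcal D$ correspond to parallel fields $s$. So the holonomy of the foliation preserves $\mathcal K/\mathcal D$, together with the norm $|s|$ on it.

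Shrink $\mathcal Y^\circ$ to the set where $\mathcal K$ and its iterated brackets have their generic ranks. This set is a union of leaves and is defined by the non-vanishing of minors. As before, it contains all but finitely many $C_i$.

### 4.2 Local finiteness

**Proposition 4.3:** *Suppose that $Z_i$ is basic and $C_i\subset\mathcal Y^\circ$. Then $W_j\subset T_{Z_i}$ for all $j$.*

**Proof:** Take $y\in C_i$ and a small transversal $\Sigma\subset\mathcal Y^\circ$ to the foliation at $y$. It submerses onto a submanifold $B_1\subset B$, and the tangent space to the fibre at $y$ is $\mathcal S_y$.

The group $\Pi$ from the previous proof acts by holonomy on the germ of $\Sigma$, preserving the map to $B_1$. Each fixed point near $y$ gives a compact leaf, which is the image of a nearby immersion of $(\mathbb C^a/\Pi)\times Y$. Replacing $\Pi$ by a subgroup of finite index, we may assume that each character of $\Pi$ occurring in $\mathcal S_y\otimes\mathbb C$ is trivial or has infinite order.

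We claim that there are fixed points over all points of $B_1$ near $W_i$. If $\pi_1(\tilde Z_i)$ is finite, then $\Pi=0$ and this is clear. So let $Z_i$ be isolated.

Suppose first that the trivial character occurs. Then $\Pi$ fixes a non-zero $v\in\mathcal S_y$. The corresponding holomorphic normal field is defined on a compact cover, so it is parallel. Thus $v\in\mathcal K/\mathcal D$.

Let $P\subset\Sigma$ be the local leaf through $y$ of the involutive distribution generated by $\mathcal K/\mathcal D$. It is an equiregular sub-Riemannian manifold. The generators of $\Pi$ act by isometries on a small sub-Riemannian ball around $y$. By Theorem 2.7 they preserve a Riemannian metric there, so they fix the geodesic with initial vector $v$ pointwise. This curve of fixed points lies over $W_i$. It gives cycles converging to a multiple of $Z_i$ and different from it, which is impossible because $Z_i$ is isolated.

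So all the characters have infinite order, and some $\gamma\in\Pi$ has no eigenvalue $1$ on $\mathcal S_y$. By the implicit function theorem, $\gamma$ has exactly one fixed point near $y$ in each nearby fibre of $\Sigma\to B_1$. Since $\Pi$ is abelian, all of $\Pi$ fixes these points. This proves the claim.

Hence, for $W\in B_1$ near $W_i$, a multiple of $[Z_i]$ is the class of a trianalytic cycle, and $\mathfrak{so}(W)\cdot[Z_i]=0$. This is an analytic condition on $W$, satisfied on an open subset of $\mathcal Y^\circ$. By Lemma 4.1(3) it holds on $\mathcal Y$, and in particular at every $W_j$. $\blacksquare$

**Proof of Theorem 1.4(1):** Otherwise there are distinct subspaces $T_i=T_{Z_i}$ such that every $\mathcal T(T_i)$ meets a small ball $B$. We may assume that $\dim T_i$ and $\dim Z_i$ are constant. Choose $W_j\in\mathcal T(T_j)\cap B$ so general that $W_j\not\subset T_i$ for all $i\ne j$. By Proposition 3.4 we may assume that $Z_j$ is trianalytic for $W_j$. This contradicts Proposition 4.3. $\blacksquare$

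**Proposition 4.4:** *The trianalytic subvarieties with finite $\pi_1(\tilde Z)$, for all metrics in $B$, have bounded volume.*

**Proof:** Otherwise, construct $\mathcal Y^\circ$ from a sequence with volumes tending to infinity. For $z\in H_{4k}(M,\mathbb Z)$, let $U_z\subset\mathcal Y^\circ$ be the union of the leaves whose universal cover is compact and represents $z$. By Reeb's local stability theorem, $U_z$ is open.

It is also closed. Let $y_j\in U_z$ converge to $y\in\mathcal Y^\circ$. The universal covers of the leaves through the $y_j$ have bounded volume. They are totally geodesic for a compact family of metrics, so they have bounded geometry, and hence bounded diameter. By Cheeger–Gromov compactness, a subsequence converges to a compact simply connected manifold with a totally geodesic immersion tangent to $y$. It covers the leaf through $y$ and represents $z$.

The set $\mathcal Y^\circ$ is relatively compact and semianalytic, so it has finitely many connected components. Thus only finitely many $U_z$ are non-empty, and the volumes are bounded. $\blacksquare$

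## 5 Finiteness in a deformation class

We now move each locus into a fixed compact part of a Teichmüller space, where Section 4 applies. Part (2) of the theorem is trivial for $b_2\le4$, so we assume $b_2\ge5$ while proving (2) and (3).

### 5.1 Moving a rigid subvariety

Let $Z$ be rigid and basic, so that $T_Z=W$.

**Lemma 5.1:** *The field of definition $E$ of $W$ is a totally real number field, and the Galois conjugates of $W$ are pairwise orthogonal.*

**Proof:** By Lemma 3.3, $\mathfrak{so}(W_{\mathbb C})$ is a simple ideal of $\mathfrak g_Z\otimes\mathbb C$. Since $\mathfrak g_Z$ is rational, this ideal has finitely many conjugates under $\operatorname{Aut}(\mathbb C)$, and they commute. So the conjugates of $W_{\mathbb C}$ are finite in number and pairwise orthogonal. Those different from $W_{\mathbb C}$ lie in the complexification of the definite space $W^\perp$. They cannot be orthogonal to their own complex conjugates, so they are real. $\blacksquare$

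Let $W_E\subset L\otimes E$ be the $E$-form of $W$. The trace identifies $W_E$ with the smallest subspace of $L_{\mathbb Q}$ whose real span contains $W$. The group
$$H=\operatorname{Res}_{E/\mathbb Q}SO(W_E)$$
acts on $L_{\mathbb Q}$ by isometries, trivially on the orthogonal complement of this subspace.

Call a lattice $L'\subset L_{\mathbb Q}$ *realized* if there is a hyperkähler IHS manifold $X'$ with the following properties. It has the dimension and Fujiki constant of $M$, it is marked by $L'$ and has period $W$, and it contains a basic $Z'$ with $T_{Z'}=W$.

**Proposition 5.2:** *For every prime $p$ and every $h\in H(\mathbb Q_p)$, the lattice $hL$ is realized.*

**Proof:** Let $L'$ be realized by $(X',Z')$, and let $P\subset W_E$ be an $E$-plane. Give $X'$ an induced complex structure whose period plane is $P\otimes_E\mathbb R\subset W$. The transcendental Hodge structure is then $P$. It is one-dimensional over the CM field $F=E(\sqrt{-\det P})$, whose norm one torus is $SO(P)$. The Kähler class is orthogonal to $P\otimes_{\mathbb Q}\mathbb R$, so it lies in $NS(X')_{\mathbb R}$. Thus $X'$ is projective and this class is ample.

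Apply Theorem 2.6 to $s\in SO(P)(E\otimes\mathbb Q_p)$. Then $\eta^{-1}$ marks $X'^\sigma$ by the lattice $sL'$. On the Néron–Severi group, $\eta$ is the map induced by $\sigma$, which preserves the ample cone. So $X'^\sigma$ has a hyperkähler metric with period $W$ in this marking. Its Fujiki constant is unchanged.

For $\ell\neq p$, conjugation identifies the $\ell$-adic cohomology rings. It takes $[Z']$ to $[Z'^\sigma]$ and induces $\eta$ on $H^2$, up to Tate twists. By Theorem 2.1,
$$\mathfrak g_{Z'^\sigma}=\eta\,\mathfrak g_{Z'}\,\eta^{-1}.$$
Hence $Z'^\sigma$ is trianalytic and rigid. It is basic, because conjugation preserves Chow varieties and étale fundamental groups, and the fundamental groups in question are virtually abelian. So $sL'$ is realized.

The elements of $H(\mathbb Q_p)$ which permute the realized lattices form a closed subgroup. It contains $SO(P)(E\otimes\mathbb Q_p)$ for every $E$-plane $P$. By weak approximation, it contains the rotations of every non-degenerate plane over each completion of $E$ above $p$. It therefore contains all products of two reflections, and these generate $H(\mathbb Q_p)$. $\blacksquare$

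### 5.2 Proof of the main theorem

We treat two cases together.

* If $Z$ is non-rigid, put $\Bbbk=\mathbb R$ and $G_Z=SO(T_Z)^0$.
* If $Z$ is rigid and $W_E$ is isotropic at a place $v\mid p$, put $\Bbbk=\mathbb Q_p$. Let $G_Z$ be the subgroup of $SO(W_E\otimes_EE_v)$ generated by unipotent elements.

In both cases $G_Z$ fixes the negative definite lattice $K=L\cap T_Z^\perp$ pointwise.

**Lemma 5.3:** *There is a one-parameter unipotent subgroup $u(t)\subset G_Z$ such that each $u$-invariant rational subspace of $V$ either contains $T_Z$ or is orthogonal to it.*

**Proof:** The group $G_Z$ acts irreducibly on $T_Z$, respectively on $W_E\otimes_EE_v$, and trivially on the orthogonal complement. So an invariant subspace contains this space or is orthogonal to it. In the second case, a rational vector orthogonal to $W_E\otimes_EE_v$ is orthogonal to all of $W_E$. Applying this to a rational subspace and to its orthogonal complement, we get the alternative for $G_Z$-invariant rational subspaces.

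The conjugates of a non-trivial one-parameter unipotent subgroup $u_0$ generate $G_Z$. So, if $U$ is not $G_Z$-invariant, the elements $g$ such that $gu_0g^{-1}$ preserves $U$ form a proper Zariski closed subset of $G_Z$. There are countably many rational $U$, and Baire's theorem provides $u$. $\blacksquare$

**Proof of Theorem 1.4(2) and (3):** By Theorem 2.3, it suffices to prove finiteness modulo $O(L)$. Suppose that $Z_i$ is an infinite sequence of basic subvarieties with pairwise inequivalent $T_i=T_{Z_i}$, either all non-rigid or all rigid and split at $p$. Let $W_i$ be their periods, and $K_i=L\cap T_i^\perp$.

The genus of $L$ contains finitely many isometry classes. By Theorem 2.3, the manifolds marked by these lattices, with the dimension and Fujiki constant of $M$, form finitely many Teichmüller spaces. Choose $\mu$ such that $q\ge-\mu$ on the primitive MBM classes of all of them.

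*Step 1: removing the short vectors of $K_i$.* After passing to a subsequence, the first $d$ successive minima of $(K_i,-q)$ are bounded and the others tend to infinity. Let $K_i^0\subset K_i$ be the saturation of the span of vectors realizing the first $d$ minima. We may assume that $D=|\det K_i^0|$ is constant.

Let $\Lambda_i$ be the orthogonal projection of $L$ to $(K_i^0)^\perp$. The bilinear form on $\Lambda_i$ takes values in $\frac1D\mathbb Z$. A non-zero vector of $\Lambda_i$ orthogonal to $T_i$ is the projection of a vector of $K_i\setminus K_i^0$, whose component along $K_i^0$ can be taken bounded. So the lengths of such vectors tend to infinity, uniformly with $i$.

*Step 2: non-divergence.* For a positive 3-space $W$ and $A\ge1$, consider the Euclidean norm
$$|x|_{W,A}^2=A^2q(x_W)-q(x_{W^\perp}).$$
Let $c=c(\Bbbk,b_2)$ be the constant of Theorem 2.5. Choose $\rho\ge1$ with $c^2\rho^2>\mu+1$, and then $A$ with $A^3D^{-b_2/2}\ge\rho^{b_2}$. These constants do not depend on $i$.

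Let $u_i$ be given by Lemma 5.3, and let $U\subset\Lambda_i$ be a primitive sublattice with $u_i$-invariant span. We claim that, for large $i$, its covolume for $|\cdot|_{W_i,A}$ is at least $\rho^{\operatorname{rk}U}$. If $U\perp T_i$, this follows from Step 1 and Minkowski's theorem. Otherwise $U_{\mathbb R}\supset W_i$. Then $q|_U$ is non-degenerate, and the covolume is
$$A^3\,\bigl|\det q|_U\bigr|^{1/2}\ge A^3D^{-b_2/2}\ge\rho^{b_2}.$$

Theorem 2.5, applied to the norm divided by $\rho$, gives $h_i\in G_{Z_i}$ such that
$$|x|^2_{W_i,A}>\mu+1\qquad\text{for all non-zero }x\in h_i\Lambda_i.\tag{5.1}$$

In the rigid case put $(L_i,W_i')=(h_iL,W_i)$. In the non-rigid case put $L_i=L$, and choose $W_i'\in\mathcal T(T_i)$ sufficiently close to $h_i^{-1}W_i$. In both cases the inequality (5.1) holds for the norm $|\cdot|_{W_i',A}$ on the projection of $L_i$ to $(K_i^0)^\perp$. By Proposition 5.2, respectively Proposition 3.4, there is a manifold $X_i$ marked by $L_i$, with period $W_i'$, containing a basic subvariety whose associated subspace is $T_i$.

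*Step 3: the limit is a smooth metric.* For the norms $|\cdot|_{W_i',1}$, the lattices $L_i$ have constant covolume. Their non-zero vectors have length bounded below: by integrality inside $K_i^0$, and by (5.1) outside it. By Mahler's criterion they have bases of bounded length. The integral Gram matrices of $q$ in these bases are bounded.

Passing to a subsequence, we can therefore identify all $L_i$ isometrically with one lattice $L^*$, so that $W_i'$ converges to a positive 3-space $W^*$. We may also assume that $K_i^0=K^0$ is constant, and that all $X_i$ lie in one Teichmüller space $\mathcal T^*$.

Suppose that a primitive MBM class $\delta$ of $\mathcal T^*$ is orthogonal to $W^*$. It is not in $K^0$, because $K^0\perp W_i'$ and $W_i'\in\mathcal T^*$. So its projection $x$ to $(K^0)^\perp$ is non-zero and orthogonal to $W^*$. Then
$$|x|^2_{W_i',A}\longrightarrow-q(x)\le-q(\delta)\le\mu,$$
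contradicting (5.1). Hence $W^*\in\mathcal T^*$.

*Step 4: conclusion.* Apply part (1) of the theorem to $\mathcal T^*$ near $W^*$. It shows that infinitely many of the pairs $(L_i,T_i)$ are isometric. In the non-rigid case $L_i=L$, and this is already a contradiction.

In the rigid case, infinitely many $(h_iL,W_i)$ are isometric to $(L^*,W^*)$. Let $H^*$ be the group attached to $W^*$ in Subsection 5.1. Each of the corresponding pairs $(L,W_i)$ is isometric to $(hL^*,W^*)$ for some $h\in H^*(\mathbb Q_p)$. The group $H^*(\mathbb Q)$ preserves $W^*$, and
$$H^*(\mathbb Q)\backslash H^*(\mathbb A_f)/\operatorname{Stab}(L^*)$$
is finite by Borel's theorem on class numbers. So these pairs fall into finitely many isometry classes, which is again a contradiction. $\blacksquare$

**Proof of Theorem 1.4(4):** Choose representatives $T$ of the finitely many orbits, and one metric in each $\mathcal T(T)$. By Proposition 3.4, each subvariety in question deforms, with the same volume, to one of these metrics. The volumes are bounded by Proposition 4.4. Cycles of bounded volume in a compact Kähler manifold lie in finitely many components of its Barlet space. $\blacksquare$

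### 5.3 Proofs of the corollaries

**Proof of Corollary 1.5:** Remove from $\mathcal T$ all $\mathcal T(T_Z)$ with $Z$ basic and $T_Z\neq V$. By Theorem 1.4(1), their union is closed and locally finite. For the remaining metrics every basic subvariety is absolutely trianalytic, and Proposition 3.2 gives the first claim.

Suppose that, for such a metric, some $Z$ has infinite $\pi_1(\tilde Z)$. Proposition 3.2 gives an absolutely trianalytic $Z'$ with infinite $\pi_1(\tilde Z')$. The torus factor in its Bogomolov decomposition does not depend on the Kähler class, so its image is an absolutely trianalytic torus. For the known types, Theorem 3.5 excludes this. Then every $\pi_1(\tilde Z)$ is finite, so every $Z$ is basic and none is a torus. $\blacksquare$

**Proof of Corollary 1.6:** We may assume $\Lambda\ne0$, so that $b_2\ge5$. Put $T=\Lambda_{\mathbb R}^\perp$. Since $X$ is very general, all its Hodge classes are annihilated by $\mathfrak{so}(T)$. If $N\ge\mu$, then $\Lambda$ contains no MBM class, and by Theorem 2.2 there is a Kähler class in $T$. For the corresponding metric every subvariety $Z$ is trianalytic, with $T_Z\supset T$. It is non-rigid, because $\dim T\ge4$.

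By Lemma 3.3, $T_Z$ is the smallest $\mathfrak g_Z$-invariant subspace containing $T$. So it is rational. If $Z$ is basic and $T_Z\ne V$, then $L\cap T_Z^\perp$ is a non-zero sublattice of $\Lambda$. By Theorem 1.4(2) it belongs to a finite list of isometry classes, independent of $\Lambda$. This is impossible once $N$ exceeds the minima of $-q$ on the lattices in the list.

Thus all basic subvarieties are absolutely trianalytic. We finish as in the previous proof, using [V3] for $K3^{[n]}$ type. $\blacksquare$

**Remark 5.4:** We have not proved that all rigid basic subvarieties together give finitely many orbits, because the constant in Theorem 2.5 depends on $p$. By Theorem 1.4(3), along an infinite sequence of inequivalent ones, the forms $W_E$ would eventually be anisotropic at all places above each given prime. A similar splitting condition is removed in [ELMW], but only for compact arithmetic quotients. The argument also does not decide whether an IHS manifold of unknown deformation type can contain an absolutely trianalytic torus.
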